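\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\As}{A_{\mathrm{sym}}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{$J$-self-adjoint extensions with $\cC$-symmetries:\\ a criterion for all finite deficiency indices}
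\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albeverio, G\"unther and Kuzhel described those $J$-self-adjoint extensions of a symmetric operator with deficiency indices $\langle2,2\rangle$ which have a $\cC$-symmetry commuting with the symmetric operator. We remove this commutation requirement, together with their auxiliary assumptions, and allow arbitrary finite indices $\langle n,n\rangle$. An extension with real spectrum has a $\cC$-symmetry if and only if the integral resolvent test holds on individual defect vectors. Equivalently, an explicit $n\times n$ matrix built from the Weyl function and the boundary conditions is comparable to a harmonic function. For scalar Weyl functions the criterion reduces to the Jordan structure of the boundary matrix, and this completes the $\langle2,2\rangle$ classification. As examples we treat point interactions and indefinite Sturm--Liouville operators. We also construct an extension with indices $\langle2,2\rangle$ that has linear resolvent growth but no $\cC$-symmetry.
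\end{abstract}

\section{Introduction}

Non-self-adjoint Hamiltonians with real spectra have been studied intensively since the work of Bender and Boettcher \cite{BB}. Many of them are self-adjoint with respect to an indefinite metric. Their quantum-mechanical interpretation then rests on an additional symmetry $\cC$, introduced in \cite{BBJ}, which turns this metric into a positive one.

Let $J=J^*=J^{-1}$ be a fundamental symmetry in a Hilbert space $\fH$, and put $[f,g]=(Jf,g)$. A densely defined operator $A$ is \emph{$J$-self-adjoint} when $A^*J=JA$. We use the following notion from \cite{AGK}.

\begin{definition}
A \emph{$\cC$-symmetry} of a $J$-self-adjoint operator $A$ is a bounded operator $\cC$ with $\cC^2=I$, $J\cC>0$ and $A\cC=\cC A$.
\end{definition}

Such a $\cC$ exists exactly when $A$ is similar to a self-adjoint operator (see, e.g., \cite{KT}).

Albeverio, G\"unther and Kuzhel \cite{AGK} studied $J$-self-adjoint extensions of a symmetric operator $\As$ commuting with $J$. Their main result \cite[Theorems 3.2--3.4]{AGK} lists the extensions with a $\cC$-symmetry under four restrictions:
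\begin{itemize}
\item the deficiency indices of $\As$ are $\langle2,2\rangle$;
\item $\As$ commutes with a second fundamental symmetry $R$, where $JR=-RJ$;
\item $\As$ has a real point of regular type;
\item $\cC$ commutes with $\As$.
\end{itemize}
Symmetries with the last property are now called \emph{stable}. Hassi and Kuzhel \cite{HK} developed their theory for general indices. Kuzhel and Trunk \cite{KT} weakened the third restriction and related the second to extensions with empty resolvent set. The Phillips symmetric operator was treated in \cite{KSV}.

Without stability the problem is analytic rather than algebraic. The general criterion of van Casteren, Naboko and Malamud \cite{vC,Na,Ma} requires an integral estimate of $(A-z)^{-1}f$ for \emph{every} $f\in\fH$. Criteria involving only boundary data are known for special classes. These include dissipative operators \cite{SNF}, Laplacians with a point interaction or on a star graph \cite{GK,Hu}, and indefinite Sturm--Liouville operators that have finite-zone potentials \cite{KM} or are $J$-nonnegative with even coefficients \cite{Ko}. For absolutely continuous spectra see also \cite{KF}. In general one meets two-weight estimates for the Cauchy transform \cite{KM,NT}. In the scalar case such estimates are characterized by an $A_2$ condition together with tests of the transform and of its adjoint on intervals \cite{LSSU}. A one-sided test on reproducing kernels is in general insufficient \cite{NV}.

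The purpose of this paper is to remove all four restrictions, assuming only that the deficiency indices are finite. Theorem \ref{main} shows that the resolvent estimate has to be checked only on individual defect vectors of $\As$. It also shows that this is equivalent to a pointwise condition: the normalized Gram matrix of the defect vectors must be comparable to a harmonic matrix function. The proof does not use the two-weight theorem. It combines Green's formula with two known ideas: the duality argument of Coifman, Jones and Semmes \cite{CJS}, and Nazarov's method of a Bellman function with a parameter \cite{NPTV}, in the form used by Culiuc and Treil \cite{CT}.

Section 2 contains the resolvent test and an inequality for indefinite harmonic weights. In Section 3 we prove the criterion, express it through the Weyl function, and evaluate it in the setting of \cite{AGK}. Section 4 is devoted to examples.

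We write $\cD(A)$ and $\mathcal R(A)$ for the domain and the range, $\CC_+$ for the open upper half-plane, $z=x+iy$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. For nonnegative scalar or matrix functions, $W\asymp V$ means that $K^{-1}W\le V\le KW$ with a constant $K$. A matrix function is harmonic if its entries are.

\section{Auxiliary Results on $\cC$-Symmetries and Harmonic Weights}

\subsection{The resolvent test.}

For a $J$-self-adjoint operator $A$ with real spectrum put
\[
\Rs_z=(A-z)^{-1},\qquad I_\eps(f)=\frac{\eps}{\pi}\int_\RR\|\Rs_{x+i\eps}f\|^2\,dx .
\]
Note that $\Rs_z^*J=J\Rs_{\bar z}$. If $A$ is self-adjoint, then $I_\eps(f)=\|f\|^2$. In general we consider the estimate
\begin{equation}\label{test}
I_\eps(f)\le K\|f\|^2\qquad\text{for all }\eps>0 .
\end{equation}

\begin{lemma}\label{lower}
If $f$ and $Jf$ satisfy \eqref{test}, then $I_\eps(f)\ge K^{-1}\|f\|^2$ for all $\eps>0$.
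\end{lemma}

\begin{proof}
Let $g\in\{f,Jf\}$ and $h\in\fH$. The function $(\Rs_zg,h)$ belongs to the Hardy space $H^2$ of the half-plane $y>\eps$, with squared norm at most $\pi K\|g\|^2\|h\|^2/\eps$. Evaluation at $iY$, with $\eps=Y/2$, gives $\|\Rs_{iY}g\|\le\sqrt K\|g\|/Y$. For $h\in\cD(A^*)$ we have
\[
(g+iY\Rs_{iY}g,h)=(\Rs_{iY}g,A^*h)\to0\qquad(Y\to\infty).
\]
Hence $Y\Rs_{iY}g\to ig$ weakly. By the resolvent identity,
\[
k(z):=y\,[\Rs_zf,\Rs_zJf]=\frac1{2i}\bigl([\Rs_zf,Jf]-[f,\Rs_zJf]\bigr),
\]
so $Yk(iY)\to[f,Jf]=\|f\|^2$. In the half-plane $y>\eps$, the function $k$ is the sum of an $H^2$ function and the conjugate of one. It is therefore the Poisson integral of its boundary values, and
\[
(Y-\eps)|k(iY)|\le\frac1\pi\int_\RR|k(x+i\eps)|\,dx\le I_\eps(f)^{1/2}I_\eps(Jf)^{1/2}\le I_\eps(f)^{1/2}\sqrt K\,\|f\|.
\]
It remains to let $Y\to\infty$.
\end{proof}

The next statement is the $J$-self-adjoint form of the criterion in \cite{vC,Na,Ma}. We include a proof because it shows how $\cC$ is obtained.

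\begin{proposition}\label{nm}
A $J$-self-adjoint operator $A$ has a $\cC$-symmetry if and only if its spectrum is real and \eqref{test} holds for all $f\in\fH$ with a common $K$.
\end{proposition}

\begin{proof}
If $\cC$ exists, then $A$ is self-adjoint for the equivalent inner product $(J\cC\cdot,\cdot)$. This gives necessity.

Conversely, write $I_\eps(f)=(G_\eps f,f)$. By Lemma \ref{lower}, $K^{-1}I\le G_\eps\le KI$. Let $G$ be a weak cluster point of $G_\eps$ as $\eps\to0$. The Cayley transform $\mathcal U=I+2i\Rs_i$ is invertible, $\mathcal U^*J\mathcal U=J$, and
\[
\Rs_z\,\mathcal Uf=\frac{z+i}{z-i}\Rs_zf-\frac{2i}{z-i}\Rs_if .
\]
Thus $I_\eps(\mathcal Uf)-I_\eps(f)\to0$, and so $\mathcal U^*G\mathcal U=G$. The operator $L=G^{-1}J$ commutes with $\mathcal U$, is invertible, and is self-adjoint for $(G\cdot,\cdot)$. Define $\cC=\sign L$ by the functional calculus for this inner product. Then $\cC^2=I$ and $J\cC=G|L|>0$. Since $\cC$ commutes with $\mathcal U$, it commutes with $A$.
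\end{proof}

\subsection{Indefinite harmonic weights.}

In this subsection all functions are smooth on the closure of a disc $\Omega$. Fix $z_0\in\Omega$. Green's formula reads
\begin{equation}\label{green}
\int_{\partial\Omega}\varphi\,d\omega=\varphi(z_0)+\int_\Omega\Delta\varphi\,d\mu ,
\end{equation}
where $\omega$ is the harmonic measure at $z_0$, and $\mu\ge0$ has the Green function as its density. For a Hermitian $n\times n$ matrix function $X$ and $\CC^n$-valued functions $s,t$, set
\begin{align*}
\mathcal E_X(s,t)&=2(Xs_x,t_x)+2(Xs_y,t_y)=4(X\partial s,\partial t)+4(X\bar\partial s,\bar\partial t),\\
\langle s,t\rangle_X&=(Xs,t)(z_0)+\int_\Omega\mathcal E_X(s,t)\,d\mu .
\end{align*}

\begin{lemma}\label{lp}
If $X$, $Xs$ and $Xt$ are harmonic, then $\Delta(Xs,t)=\mathcal E_X(s,t)$. Consequently,
\[
\int_{\partial\Omega}(Xs,t)\,d\omega=\langle s,t\rangle_X .
\]
\end{lemma}

\begin{proof}
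Since $Xs$ is harmonic,
\[
\Delta(Xs,t)=2((Xs)_x,t_x)+2((Xs)_y,t_y)+(Xs,\Delta t)
=\mathcal E_X(s,t)+(s,\,2X_xt_x+2X_yt_y+X\Delta t).
\]
The last vector equals $\Delta(Xt)=0$. Now apply \eqref{green}.
\end{proof}

For indefinite $X$ this identity does not control any norm of $s$. The following lemma provides that control. It is the step for which finite dimension is essential.

\begin{lemma}\label{key}
Let $V>0$ and $X=X^*$ be harmonic $n\times n$ matrix functions. Suppose that, for some $\delta>0$,
\begin{equation}\label{accr}
\delta\|a\|\le\|V^{-1/2}XV^{-1/2}a\|\le\|a\|,\qquad a\in\CC^n,
\end{equation}
at every point of $\overline\Omega$. If $Xs$ is harmonic, then
\[
\int_{\partial\Omega}(Vs,s)\,d\omega\le\kappa\,\langle s,s\rangle_V,
\]
where $\kappa$ depends only on $n$ and $\delta$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\mathcal I$, and let $E$ be the harmonic function equal to $Vs$ on $\partial\Omega$. Put
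\[
X_\tau=X+\tau V,\qquad t_\tau=X_\tau^{-1}E,\qquad \tau\in\{0,2,3,\dots,n+2\}.
\]
For $2\le\tau\le n+2$ we have $X_\tau\ge V$. Lemma \ref{lp} therefore gives
\begin{equation}\label{nodes}
\langle t_\tau,t_\tau\rangle_V\le\langle t_\tau,t_\tau\rangle_{X_\tau}
=\int_{\partial\Omega}(X_\tau^{-1}E,E)\,d\omega\le\int_{\partial\Omega}(V^{-1}E,E)\,d\omega=\mathcal I .
\end{equation}

We transfer this bound to $\tau=0$ by using, as in \cite{CT}, the cofactor formula for the inverse matrix. Fix a point of $\Omega$, and let a prime denote $\partial/\partial x$ or $\partial/\partial y$. The expression
\[
p(\tau)=\det(V^{-1}X_\tau)\,V^{-1/2}\bigl(E'-(X'+\tau V')X_\tau^{-1}E\bigr)
\]
is a vector polynomial in $\tau$ of degree at most $n$. Differentiating $X_\tau t_\tau=E$ shows that $p(\tau)=\det(V^{-1}X_\tau)V^{-1/2}X_\tau t_\tau'$ at the values of $\tau$ listed above. By \eqref{accr},
\[
\|p(0)\|\ge\delta^{n+1}\|V^{1/2}t_0'\|,\qquad
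\|p(\tau)\|\le(n+3)^{n+1}\|V^{1/2}t_\tau'\|\quad(\tau=2,\dots,n+2).
\]
Lagrange interpolation at these $n+1$ nodes yields
\[
(Vt_0',t_0')\le c_n\,\delta^{-2n-2}\sum_{\tau=2}^{n+2}(Vt_\tau',t_\tau'),
\]
with $c_n$ depending only on $n$. In addition, $Xt_0=X_2t_2$ implies $\|V^{1/2}t_0\|\le3\delta^{-1}\|V^{1/2}t_2\|$. Together with \eqref{nodes}, these bounds give $\langle t_0,t_0\rangle_V\le\kappa\mathcal I$, where $\kappa=\kappa(n,\delta)$.

Finally, Lemma \ref{lp}, the upper bound in \eqref{accr} and the Cauchy--Schwarz inequality give
\[
\mathcal I=\int_{\partial\Omega}(s,E)\,d\omega=\int_{\partial\Omega}(Xs,t_0)\,d\omega=\langle s,t_0\rangle_X
\le\langle s,s\rangle_V^{1/2}(\kappa\mathcal I)^{1/2}. \qedhere
\]
\end{proof}

\section{Extensions with $\cC$-Symmetries}

\subsection{Gram matrices of defect vectors.}

From now on $\As$ is a closed densely defined symmetric operator with deficiency indices $\langle n,n\rangle$, $n<\infty$, and $\As J=J\As$. Its defect subspaces
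\[
\fN_z=\fH\ominus\mathcal R(\As-\bar z)=\ker(\As^*-z),\qquad z\in\CC\setminus\RR,
\]
are invariant under $J$. Every $J$-self-adjoint extension $A$ of $\As$ is intermediate, that is, $\As\subset A\subset\As^*$.

Let $A$ be an intermediate extension with real spectrum and resolvent $\Rs_z$. The operator $I+(z-\lambda)\Rs_z$ maps $\fN_\lambda$ bijectively onto $\fN_z$. Choose an isomorphism $\gamma(i):\CC^n\to\fN_i$, and put $\gamma(z)=(I+(z-i)\Rs_z)\gamma(i)$. Then $\gamma(z):\CC^n\to\fN_z$ is an isomorphism, holomorphic in $z$, and
\begin{equation}\label{gamma}
\gamma(z)-\gamma(\lambda)=(z-\lambda)\Rs_z\gamma(\lambda).
\end{equation}
The criterion is stated in terms of the positive definite matrix
\begin{equation}\label{W}
W(z)=W_A(z)=|\im z|\,\gamma(z)^*\gamma(z),\qquad z\in\CC\setminus\RR .
\end{equation}
Another choice of $\gamma(i)$ replaces $W$ by $P^*WP$ with a constant invertible $P$.

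\begin{lemma}\label{harm}
Let $G$ be bounded and self-adjoint, with $\Rs_z^*G=G\Rs_{\bar z}$ for non-real $z$. Then
\[
X_G(z)=y\,\gamma(z)^*G\gamma(z)\qquad\text{and}\qquad F_G(z)=y\,\gamma(z)^*G\Rs_z
\]
are harmonic in $\CC_+$. Moreover, $X_G(z)=y\,\gamma(\bar z)^*G\gamma(\bar z)$ and $F_G(z)=y\,\gamma(\bar z)^*G\Rs_{\bar z}$.
\end{lemma}

\begin{proof}
Put $Q(z)=\gamma(i)^*G\bigl(z+(1+z^2)\Rs_z\bigr)\gamma(i)$. The resolvent identity and \eqref{gamma} give, for all non-real $z$,
\begin{equation}\label{ids}
(z-\bar z)\gamma(z)^*G\gamma(z)=Q(z)-Q(\bar z),\qquad
(z-\bar z)\gamma(z)^*G\Rs_z=\bigl(\gamma(\bar z)^*-\gamma(z)^*\bigr)G .
\end{equation}
Both right-hand sides are harmonic and change sign under $z\mapsto\bar z$.
\end{proof}

Now let $A$ be $J$-self-adjoint with real spectrum, and write $X=X_J$. For a fixed $f\in\fH$ decompose
\begin{equation}\label{dec}
\Rs_zf=h(z)+\gamma(z)s(z),\qquad h(z)\perp\fN_z,\quad s(z)\in\CC^n,\quad z\in\CC\setminus\RR .
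\end{equation}

\begin{lemma}\label{struct}
The following statements hold in $\CC_+$.

(i) The matrix $W^{-1/2}XW^{-1/2}$ is unitary.

(ii) The function $Xs=F_Jf$ is harmonic, and $s(\bar z)=s(z)$.

(iii) The function $\Phi(z)=y\|h(z)\|^2$ satisfies $0\le\Phi(z)\le\|f\|^2/y$ and
\begin{equation}\label{lap}
-\Delta\Phi=4\bigl(W(z)\bar\partial s,\bar\partial s\bigr)+4\bigl(W(\bar z)\partial s,\partial s\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The map $y^{1/2}\gamma(z)W(z)^{-1/2}$ is unitary from $\CC^n$ onto $\fN_z$. Hence $W^{-1/2}XW^{-1/2}$ is the matrix of $J\upharpoonright\fN_z$ in an orthonormal basis. This proves (i).

Since $J\fN_z=\fN_z$, we have $\gamma(z)^*Jh(z)=0$. Applying $y\gamma(z)^*J$ to \eqref{dec} gives $F_J(z)f=X(z)s(z)$. By Lemma \ref{harm}, the same computation at $\bar z$ gives $F_J(z)f=X(z)s(\bar z)$. This proves (ii).

For (iii), take a self-adjoint extension $A_0$ of $\As$, and denote the corresponding objects by $\Rs^0_z$, $\gamma_0$, $W_0$, $s_0$. The preceding argument applies to $A_0$ with $I$ in place of $J$. Thus $W_0$ and $W_0s_0$ are harmonic, $W_0(\bar z)=W_0(z)$, and $s_0(\bar z)=s_0(z)$. Since $\Rs_zf-\Rs^0_zf\in\fN_z$, the vector $h(z)$ is the same for $A$ and $A_0$. Therefore
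\[
\Phi=y\|\Rs^0_zf\|^2-(W_0s_0,s_0)\le\|f\|^2/y .
\]
The function $y\|\Rs_z^0f\|^2=\im(\Rs_z^0f,f)$ is harmonic, so Lemma \ref{lp} yields
\begin{equation}\label{lap0}
-\Delta\Phi=4y\|\gamma_0(z)\bar\partial s_0\|^2+4y\|\gamma_0(\bar z)\partial s_0\|^2 .
\end{equation}
Next,
\[
\gamma(z)s(z)-\gamma_0(z)s_0(z)=(\Rs_z-\Rs_z^0)f,\qquad
\gamma(\bar z)s(z)-\gamma_0(\bar z)s_0(z)=(\Rs_{\bar z}-\Rs_{\bar z}^0)f .
\]
Apply $\bar\partial$ to the first identity and $\partial$ to the second. We obtain $\gamma(z)\bar\partial s=\gamma_0(z)\bar\partial s_0$ and $\gamma(\bar z)\partial s=\gamma_0(\bar z)\partial s_0$. Substitution into \eqref{lap0} gives \eqref{lap}.
\end{proof}

\subsection{The criterion. General case.}

\begin{theorem}\label{main}
Let $\As$ have finite deficiency indices $\langle n,n\rangle$ and commute with $J$. For a $J$-self-adjoint extension $A$ of $\As$ the following statements are equivalent.

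(i) $A$ has a $\cC$-symmetry.

(ii) The spectrum of $A$ is real, and there is a constant $K$ such that \eqref{test} holds for every $\lambda\in\CC\setminus\RR$ and every $f\in\fN_\lambda$.

(iii) The spectrum of $A$ is real, and there is a positive harmonic $n\times n$ matrix function $V$ in $\CC_+$ such that
\begin{equation}\label{crit}
W(z)\asymp V(z)\asymp W(\bar z),\qquad z\in\CC_+ .
\end{equation}
\end{theorem}

In (ii) nothing is assumed about sums of vectors from different defect subspaces.

\begin{proof}
The implication (i)$\Rightarrow$(ii) is contained in Proposition \ref{nm}.

(ii)$\Rightarrow$(iii). Let $f=\gamma(\lambda)a$, where $\lambda$ is non-real and $a\in\CC^n$. Both $f$ and $Jf$ belong to $\fN_\lambda$. By Lemma \ref{lower},
\begin{equation}\label{two}
K^{-1}(W(\lambda)a,a)\le|\im\lambda|\,I_\eps(f)\le K(W(\lambda)a,a).
\end{equation}
By \eqref{gamma}, $\Rs_zf=(\gamma(z)a-f)/(z-\lambda)$. Let $z=x+i\eps$ and $\eps\to0$. Then $\eps\int_\RR|z-\lambda|^{-2}dx\to0$, and $|z-\lambda|/|x-\lambda|\to1$ uniformly in $x$. It follows that the integrals
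\[
V_\eps(\lambda)=\frac{|\im\lambda|}{\pi}\int_\RR\frac{W(x+i\eps)}{|x-\lambda|^2}\,dx
\]
converge for small $\eps$, and that
\[
(V_\eps(\lambda)a,a)-|\im\lambda|\,I_\eps(f)\to0 .
\]
The functions $V_\eps$ are positive and harmonic in $\CC_+$, and $V_\eps(i)$ stays bounded. By Harnack's theorem, a sequence $V_{\eps_k}$ with $\eps_k\to0$ converges to a harmonic function $V$. Since $V_\eps(\bar\lambda)=V_\eps(\lambda)$, the bounds \eqref{two} at $\lambda$ and at $\bar\lambda$ give \eqref{crit}.

(iii)$\Rightarrow$(i). After multiplying $V$ by a constant, we have
\begin{equation}\label{norm}
W(z)\le V(z)\le KW(z),\qquad W(\bar z)\le V(z)\le KW(\bar z)
\end{equation}
for some $K\ge1$. Fix an arbitrary $f\in\fH$ and consider
\[
\Psi(z)=y\|\Rs_zf\|^2=\Phi(z)+(W(z)s(z),s(z)),\qquad z\in\CC_+ .
\]

We first bound $\Psi$ pointwise. By Lemma \ref{struct}(i), (ii) and \eqref{ids},
\[
\|W(z)^{1/2}s\|=\|W(z)^{-1/2}Xs\|=\tfrac12\bigl\|W(z)^{-1/2}\bigl(\gamma(\bar z)^*-\gamma(z)^*\bigr)Jf\bigr\| .
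\]
The operators $W(z)^{-1/2}\gamma(z)^*$ and $W(\bar z)^{-1/2}\gamma(\bar z)^*$ have norm $y^{-1/2}$, and $W(z)^{-1}\le KW(\bar z)^{-1}$ by \eqref{norm}. Hence $(Ws,s)\le K\|f\|^2/y$, and
\begin{equation}\label{point}
\Psi(z)\le(1+K)\|f\|^2/y .
\end{equation}

Next we bound the averages of $\Psi$. Let $\Omega$ be a disc with $\overline\Omega\subset\CC_+$, and let $z_0\in\Omega$. By Lemma \ref{struct}(i) and \eqref{norm}, the pair $V,X$ satisfies \eqref{accr} with $\delta=1/K$. By \eqref{lap} and \eqref{norm}, $\mathcal E_V(s,s)\le-K\Delta\Phi$. Green's formula and $\Phi\ge0$ now give
\[
\langle s,s\rangle_V\le K(Ws,s)(z_0)+K\Bigl(\Phi(z_0)-\int_{\partial\Omega}\Phi\,d\omega\Bigr)\le K\Psi(z_0).
\]
The function $Xs$ is harmonic, so Lemma \ref{key} applies. Since $\Phi$ is superharmonic, we obtain
\begin{equation}\label{mean}
\int_{\partial\Omega}\Psi\,d\omega\le\Phi(z_0)+\int_{\partial\Omega}(Vs,s)\,d\omega\le(1+\kappa K)\Psi(z_0).
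\end{equation}

Let $Y>\eps>0$ and $z_0=iY$. Take for $\Omega$ the image of the disc $|\zeta|<\rho<1$ under the map
\[
\zeta\mapsto i\eps+i(Y-\eps)\frac{1+\zeta}{1-\zeta},
\]
and let $\rho\to1$. Fatou's lemma, \eqref{mean} and \eqref{point} give
\[
\frac1\pi\int_\RR\frac{(Y-\eps)\,\Psi(x+i\eps)}{x^2+(Y-\eps)^2}\,dx\le\frac{(1+\kappa K)(1+K)}{Y}\,\|f\|^2 .
\]
Multiply by $Y$ and let $Y\to\infty$. Then $I_\eps(f)\le(1+\kappa K)(1+K)\|f\|^2$, and Proposition \ref{nm} yields (i).
\end{proof}

The fundamental symmetry can be removed from the hypotheses by doubling the space.

\begin{corollary}\label{gen}
Let $S$ be a closed densely defined symmetric operator with equal finite deficiency indices, and let $S\subset A\subset S^*$. Then $A$ is similar to a self-adjoint operator if and only if its spectrum is real and each of $W_A$, $W_{A^*}$ satisfies \eqref{crit} with some harmonic function $V$.
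\end{corollary}

\begin{proof}
Suppose that $A$ is self-adjoint for an equivalent inner product $(G\cdot,\cdot)$. By Lemma \ref{harm}, $V=X_G$ satisfies \eqref{crit}. The same argument applies to $A^*$.

Conversely, $A\oplus A^*$ is a $J$-self-adjoint extension of $S\oplus S$, where $J$ interchanges the two summands. Its matrix \eqref{W} is $W_A\oplus W_{A^*}$. By Theorem \ref{main}, $A\oplus A^*$ is self-adjoint for an equivalent inner product. For the restriction of this product to the first summand, $A$ is symmetric with real spectrum, and hence self-adjoint.
\end{proof}

\subsection{The criterion in terms of the Weyl function.}

We recall some standard facts \cite{DM}. A boundary triplet for $\As^*$ is given by a surjection $(\Gamma_0,\Gamma_1):\cD(\As^*)\to\CC^n\oplus\CC^n$ such that
\[
(\As^*f,g)-(f,\As^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\]
The operator $A_0=\As^*\upharpoonright\ker\Gamma_0$ is self-adjoint. Put $\gamma_0(z)=(\Gamma_0\upharpoonright\fN_z)^{-1}$. The Weyl function $M(z)=\Gamma_1\gamma_0(z)$ satisfies
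\[
M(\bar z)=M(z)^*,\qquad M(z)-M(\lambda)=(z-\lambda)\gamma_0(\bar z)^*\gamma_0(\lambda),
\]
and $\Gamma_1\Rs_z^0=\gamma_0(\bar z)^*$, where $\Rs_z^0=(A_0-z)^{-1}$.

A $J$-self-adjoint extension $A$ has $\dim\cD(A)/\cD(\As)=n$ \cite[Proposition 3.1]{AGK}. It is therefore defined by boundary conditions $B_0\Gamma_0f+B_1\Gamma_1f=0$ with $n\times n$ matrices $B_0,B_1$. Put
\[
D(z)=B_0+B_1M(z).
\]
A non-real point $z$ is regular for $A$ exactly when $D(z)$ is invertible, and then
\begin{equation}\label{krein}
\Rs_z=\Rs^0_z-\gamma_0(z)D(z)^{-1}B_1\gamma_0(\bar z)^* .
\end{equation}

\begin{corollary}\label{weyl}
The extension $A$ has a $\cC$-symmetry if and only if $\det D(z)\ne0$ for all non-real $z$ and one of the following equivalent conditions holds.

(a) The matrix $W(z)=(D(z)^{-1})^*\,|\im M(z)|\,D(z)^{-1}$ satisfies \eqref{crit} with a harmonic $V$.

(b) With $z=x+i\eps$,
\[
\sup_{\eps>0,\ \lambda\in\CC\setminus\RR}|\im\lambda|\int_\RR
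\Bigl\|(\im M(z))^{1/2}D(z)^{-1}B_1\frac{M(z)-M(\lambda)}{z-\lambda}\,|\im M(\lambda)|^{-1/2}\Bigr\|^2dx<\infty .
\]
\end{corollary}

\begin{proof}
Put $\gamma(z)=\gamma_0(z)D(z)^{-1}$. Then $\gamma(z)a-\gamma(\lambda)a\in\cD(A)$ for all $a$, which gives \eqref{gamma}. Since $|\im z|\,\gamma_0(z)^*\gamma_0(z)=|\im M(z)|$, condition (a) is statement (iii) of Theorem \ref{main}.

The unit vectors of $\fN_\lambda$ are $f=|\im\lambda|^{1/2}\gamma_0(\lambda)|\im M(\lambda)|^{-1/2}a$ with $\|a\|=1$. The term $\Rs_z^0f$ in \eqref{krein} always satisfies the integral estimate. Hence statement (ii) amounts to the same estimate for the second term. Summing over an orthonormal basis of vectors $a$ shows that this is equivalent to (b).
\end{proof}

\subsection{The case of a scalar Weyl function.}

Suppose that $M(z)=m(z)I$, as happens for an orthogonal sum of $n$ copies of an operator with indices $\langle1,1\rangle$. We consider boundary conditions $\Gamma_1f=B\Gamma_0f$. This covers every extension with a non-real regular point. Indeed, $B_0+tB_1$ is then invertible for some real $t$, and one can pass to the triplet $(t\Gamma_0-\Gamma_1,\Gamma_0)$, whose Weyl function is $(t-m)^{-1}I$.

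\begin{theorem}\label{scalar}
Let $M=mI$, and let $\Gamma_1f=B\Gamma_0f$ define a $J$-self-adjoint extension $A$. The following statements are equivalent.

(i) $A$ has a $\cC$-symmetry.

(ii) The spectrum of $A$ is real and $\sup_{z\in\CC\setminus\RR}|\im z|\,\|\Rs_z\|<\infty$.

(iii) Each eigenvalue $b$ of $B$, with largest Jordan block of size $k(b)$, satisfies
\[
\inf_{z\in\CC\setminus\RR}|m(z)-b|>0\quad\text{if }b\notin\RR,\qquad\qquad
\sup_{z\in\CC_+}\frac{\im m(z)}{|m(z)-b|^{k(b)}}<\infty\quad\text{if }b\in\RR .
\]
\end{theorem}

\begin{proof}
Similarity to a self-adjoint operator gives (i)$\Rightarrow$(ii).

Assume (ii). The map $\gamma_0(z)$ is $(\im m(z)/\im z)^{1/2}$ times an isometry. By \eqref{krein}, the function $|\im m|\,\|(m-B)^{-1}\|$ is bounded. The Jordan form shows that $|\im m|\,|m-b|^{-j}$ is bounded for $1\le j\le k(b)$. Taking $j=k(b)$ for real $b$, and $j=1$ for non-real $b$, gives (iii).

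Assume (iii). Then $D=m-B$ is invertible off $\RR$, and
\[
(W(z)a,a)=|\im m(z)|\,\|(m(z)-B)^{-1}a\|^2 .
\]
Whether this expression satisfies \eqref{crit} for some $V$ depends only on the similarity class of $B$. It is therefore enough to find $V$ for a single block $B=b+\eta N$. Here $N$ is the nilpotent Jordan block of size $k\le k(b)$, and $\eta>0$ is at our disposal.

Let $b\notin\RR$, and let $\beta$ be that one of $b,\bar b$ which lies in $\CC_+$. Put $\vartheta=(m-\beta)/(m-\bar\beta)$. In $\CC_+$ we have $|\vartheta|<1$, and both $|m-\beta|$ and $|\vartheta|$ are bounded away from zero. Hence
\[
W(z)\asymp W(\bar z)\asymp\frac{\im m(z)}{|m(z)-\bar\beta|^2}\,I\asymp(1-|\vartheta(z)|^2)I\asymp-\ln|\vartheta(z)|\,I .
\]
The last function is harmonic.

Let $b\in\RR$. Put $\nu=(b-m(z))^{-1}\in\CC_+$, and consider the matrix polynomial $T(\zeta)=(I+\zeta\eta N)^{-1}$. Then
\[
W(z)=\im\nu\;T(\nu)^*T(\nu),\qquad W(\bar z)=\im\nu\;T(\bar\nu)^*T(\bar\nu).
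\]
By (iii), $\im\nu\,|\nu|^{k(b)-2}$ is bounded. Hence so is $\im\nu\,|\nu|^{j}$ for $0\le j\le k-2$. For $\zeta$ on the segment $[\bar\nu,\nu]$ we have $T(\zeta)=(I+E_\zeta)T(\nu)$, where
\[
E_\zeta=(\nu-\zeta)\eta NT(\zeta),\qquad
\|E_\zeta\|\le2\im\nu\sum_{j=1}^{k-1}\eta^j|\nu|^{j-1}.
\]
Choose $\eta$ so small that $\|E_\zeta\|\le1/5$ for all $z$ and $\zeta$. Taking $\zeta=\bar\nu$ gives $W(\bar z)\asymp W(z)$. Let $P$ be the matrix polynomial with $P'(\zeta)=T(\bar\zeta)^*T(\zeta)$ and $P(0)=0$. Its coefficients are Hermitian, so
\[
V(z)=\frac{P(\nu)-P(\bar\nu)}{2i}
=\frac12\int_{-\im\nu}^{\im\nu}T(\nu)^*(I+E_{\bar\zeta})^*(I+E_\zeta)T(\nu)\,dt,\qquad\zeta=\re\nu+it,
\]
is Hermitian and harmonic. Since $\|(I+E_{\bar\zeta})^*(I+E_\zeta)-I\|<1/2$, we get $\frac12W\le V\le\frac32W$. Corollary \ref{weyl} now gives (i).
\end{proof}

\subsection{The full classification in the $\langle2,2\rangle$ setting with $R$.}

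Let $n=2$, and let $\As$ commute with a fundamental symmetry $R$ such that $JR=-RJ$. We use the parametrization of \cite[Sections 3.2 and 3.3]{AGK}. Choose orthogonal bases $e_{++},e_{+-}$ of $\fN_i$ and $e_{-+},e_{--}$ of $\fN_{-i}$, with $\|e_{\pm\pm}\|^2=1/2$, in which $J$ and $R$ are the Pauli matrices $\sigma_3$ and $\sigma_1$. The $J$-self-adjoint extensions $A_{M(U)}$ are the restrictions of $\As^*$ to $\cD(\As)\dotplus\operatorname{span}\{d_1,d_2\}$, where
\begin{align*}
d_1&=e_{++}+qe^{i(\phi+\omega)}e_{+-}+re^{i(\phi+\xi)}e_{-+},\\
d_2&=e_{--}-re^{i(\phi-\xi)}e_{+-}+qe^{i(\phi-\omega)}e_{-+}.
\end{align*}
All parameters are real, and $q^2+r^2=1$. The angle $\omega$ is denoted by $\gamma$ in \cite{AGK}.

For $f\in\cD(\As^*)$, let $a_\pm\in\CC^2$ be the coordinates of its components in $\fN_{\pm i}$. Then
\[
2\im(\As^*f,f)=\|a_+\|^2-\|a_-\|^2 .
\]
On $\fN_z$, $z\in\CC_+$, we therefore have $a_-=\Theta(z)a_+$ with a strict contraction $\Theta(z)$. It commutes with $\sigma_1$ and $\sigma_3$, so it is a scalar. Up to a unimodular factor, $\Theta$ is the characteristic function of $\As$.

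\begin{theorem}\label{twotwo}
If $r=0$, then $A_{M(U)}$ has no $\cC$-symmetry. Let $r\neq0$, let $t_0$ be a root of
\begin{equation}\label{quad}
rt^2-2t\sin\phi+r=0
\end{equation}
with $|t_0|\le1$, and put $\zeta_0=ie^{i\xi}t_0$. Then $A_{M(U)}$ has a $\cC$-symmetry if and only if one of the following conditions holds:

(a) $q=0$ or $|q|<|\cos\phi|$;

(b) $0<|q|=|\cos\phi|$ and $\displaystyle\sup_{z\in\CC_+}\frac{1-|\Theta(z)|^2}{|\Theta(z)-\zeta_0|^2}<\infty$;

(c) $|q|>|\cos\phi|$ and $\displaystyle\inf_{z\in\CC_+}|\Theta(z)-\zeta_0|>0$.
\end{theorem}

\begin{proof}
If $r=0$, then $d_1\in\fN_i$, so $i$ is an eigenvalue. Let $r\ne0$. The extension is given by $a_-=\mathcal Ka_+$, where $\mathcal K=P_-P_+^{-1}$ and
\[
P_+=\begin{pmatrix}1&0\\ qe^{i(\phi+\omega)}&-re^{i(\phi-\xi)}\end{pmatrix},\qquad
P_-=\begin{pmatrix}re^{i(\phi+\xi)}&qe^{i(\phi-\omega)}\\0&1\end{pmatrix}.
\]
Expanding the determinant, we find
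\[
\det(P_--ie^{i\xi}tP_+)=e^{i(\phi+\xi)}(rt^2-2t\sin\phi+r).
\]
The discriminant of \eqref{quad} is $4(q^2-\cos^2\phi)$, and the product of its roots is $1$. In the three parameter ranges, $\mathcal K$ thus has the following structure.

In range (a), $\mathcal K$ is unitary (if $q=0$) or has two distinct unimodular eigenvalues. In range (b), $\zeta_0$ is a double unimodular eigenvalue. Since $q\ne0$, we have $P_-\ne\zeta_0P_+$, so $\mathcal K$ is similar to a Jordan block. In range (c), the eigenvalues are $\zeta_0$ and $1/\bar\zeta_0$, with $|\zeta_0|<1$.

Choose a unimodular $\tau$ that is not an eigenvalue of $\mathcal K$. The maps
\[
\Gamma_0f=(a_+-\bar\tau a_-)/\sqrt2,\qquad\Gamma_1f=i(a_++\bar\tau a_-)/\sqrt2
\]
form a boundary triplet. In it $m=\ell(\Theta)$ and $B=\ell(\mathcal K)$, where $\ell(\zeta)=i(\tau+\zeta)/(\tau-\zeta)$ maps the unit disc onto $\CC_+$.

We apply Theorem \ref{scalar}(iii). Its condition is automatic for real eigenvalues with $k(b)=1$, which settles (a). In range (b), with $b=\ell(\zeta_0)$,
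\[
\frac{\im m}{|m-b|^2}=\frac{|\tau-\zeta_0|^2}{4}\,\frac{1-|\Theta|^2}{|\Theta-\zeta_0|^2}.
\]
In range (c), the eigenvalues of $B$ are $b=\ell(\zeta_0)\in\CC_+$ and $\bar b$. The function $m$ stays away from them exactly when $\Theta$ stays away from $\zeta_0$.
\end{proof}

\begin{remark}
Case (a) is the family found in \cite[Theorems 3.2 and 3.3]{AGK}. If $\As$ has a real point of regular type, then \cite[Theorem 3.4]{AGK} shows that no $\cC$-symmetry in cases (b) and (c) commutes with $\As$.
\end{remark}

\section{Examples}

\subsection{Dirac and Schr\"odinger operators with point interactions.}

Let $\As$ be the Dirac operator $-ic\,\sigma_1\frac{d}{dx}+\frac{c^2}{2}\sigma_3$, $c>0$, on the functions $f\in W_2^1(\RR)\otimes\CC^2$ with $f(0)=0$. Put $(Jf)(x)=\sigma_3f(-x)$, as in \cite[Section 4.2]{AGK}. The boundary triplet
\[
\Gamma_0f=\binom{f_1(+0)}{f_1(-0)},\qquad\Gamma_1f=ic\binom{f_2(+0)}{-f_2(-0)}
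\]
has the scalar Weyl function $m(z)=ic\sqrt{(z-c^2/2)/(z+c^2/2)}$, $z\in\CC_+$, with the principal root. It maps $\CC_+$ onto the quadrant $\re m<0<\im m$. Since $\Gamma_jJ=\sigma_1\Gamma_j$, the condition $\Gamma_1f=B\Gamma_0f$ defines a $J$-self-adjoint operator precisely when
\[
B=\begin{pmatrix}\beta&b_1\\ b_2&\bar\beta\end{pmatrix},\qquad b_1,b_2\in\RR,\quad\beta\in\CC .
\]
The eigenvalues of $B$ are $\re\beta\pm\sqrt{b_1b_2-(\im\beta)^2}$. By Theorem \ref{scalar}, a $\cC$-symmetry exists if and only if
\[
B\text{ is scalar},\qquad\text{or}\qquad b_1b_2>(\im\beta)^2,\qquad\text{or}\qquad\re\beta>0 .
\]
The first two alternatives form case (a) of Theorem \ref{twotwo}. The third adds a parameter set with nonempty interior. For $-d^2/dx^2$ one has $m(z)=i\sqrt z$, with the same range, and one recovers the description known from \cite{GK,Hu}.

The exponent $k(b)$ in Theorem \ref{scalar} becomes visible in the plane. Let $\As=-\Delta$ on the functions $f\in W_2^2(\RR^2)\otimes\CC^n$ with $f(0)=0$. A suitably normalized componentwise triplet has $m(z)=-\ln(-z)$ \cite{AGHH}, which maps $\CC_+$ onto the strip $0<\im m<\pi$. Let $J$ reverse the order of the $n$ components, and let $N$ be the nilpotent Jordan block of size $n$. Then $\Gamma_0f=N\Gamma_1f$ defines a $J$-self-adjoint operator. In the triplet $(-\Gamma_1,\Gamma_0)$, Theorem \ref{scalar} requires $\im m\,|m|^{n-2}$ to be bounded. Hence this operator has a $\cC$-symmetry exactly when $n\le2$.

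\subsection{Indefinite Sturm--Liouville operators.}

Let $S_\pm$ have deficiency indices $\langle1,1\rangle$, boundary triplets $(\Gamma_0^\pm,\Gamma_1^\pm)$ and Weyl functions $m_\pm$. Put $\As=S_+\oplus S_-$ and $J=I\oplus(-I)$. The conditions
\begin{equation}\label{coupling}
\Gamma_0^+f_+=\Gamma_0^-f_-,\qquad\Gamma_1^+f_+=\Gamma_1^-f_-
\end{equation}
define a $J$-self-adjoint extension $A$. In general no symmetry $R$ is available here.

The basic example is $A=(\sign x)(-d^2/dx^2+q(x))$, with a real locally integrable $q$ in the limit point case at $\pm\infty$. In this case $\Gamma_0^\pm f=f(\pm0)$, $\Gamma_1^\pm f=f'(\pm0)$ and $m_\pm(z)=\psi_\pm'(0)/\psi_\pm(0)$, where $\psi_\pm\in L_2(\RR_\pm)$ is a nonzero solution of $-\psi''+q\psi=\pm z\psi$.

\begin{theorem}\label{sl}
The operator defined by \eqref{coupling} has a $\cC$-symmetry if and only if $m_+-m_-$ has no zeros in $\CC_+$ and there is a constant $K$ such that
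\[
\int_\RR\frac{\im m_+(z)+\im m_-(z)}{|m_+(z)-m_-(z)|^2}\,
\Bigl|\frac{m_\pm(z)-m_\pm(\lambda)}{z-\lambda}\Bigr|^2dx\le K\,\frac{\im m_\pm(\lambda)}{\im\lambda},\qquad z=x+i\eps,
\]
for both signs, all $\eps>0$ and all non-real $\lambda$.
\end{theorem}

\begin{proof}
Here $M=\operatorname{diag}(m_+,m_-)$, and
\begin{equation}\label{Dc}
B_1=\begin{pmatrix}0&0\\1&-1\end{pmatrix},\qquad
D=\begin{pmatrix}1&-1\\ m_+&-m_-\end{pmatrix},\qquad
D^{-1}B_1=\frac1{m_+-m_-}\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\end{equation}
The two inequalities correspond to the two columns of the matrix in Corollary \ref{weyl}(b).
\end{proof}

For comparison, boundedness of $(m_++m_-)/(m_+-m_-)$ in $\CC_+$ is a known sufficient condition \cite{KM}, and
\begin{equation}\label{kk}
\sup_{z\in\CC_+}\frac{\im m_+(z)+\im m_-(z)}{|m_+(z)-m_-(z)|}<\infty
\end{equation}
is a known necessary one \cite{KK}. By \eqref{krein} and \eqref{Dc}, the quotient in \eqref{kk} equals $y\|\Rs_z-\Rs_z^0\|$. Thus \eqref{kk} expresses linear resolvent growth.

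\subsection{Linear resolvent growth without $\cC$-symmetry.}

Nikolski and Treil \cite{NT} showed that linear resolvent growth does not imply similarity to a normal operator for rank one perturbations of unitary operators. We now give an example within the class \eqref{coupling}. It shows that, already for indices $\langle2,2\rangle$, the equivalence of (i) and (ii) in Theorem \ref{scalar} fails for non-scalar Weyl functions.

\begin{proposition}
There is an operator of the form \eqref{coupling} which has real spectrum and satisfies \eqref{kk}, but has no $\cC$-symmetry.
\end{proposition}

\begin{proof}
Let $E\subset[0,1]$ be the middle-third Cantor set, and put $\rho(z)=\min\{1,\dist(z,E)\}^{1/2}$. Let $u$ be the Poisson integral of $\rho\upharpoonright\RR$, and let $d$ be an outer function in $\CC_+$ with $|d|=\rho$ on $\RR$. Jensen's inequality gives $|d|\le u\le1$. We claim that
\begin{equation}\label{cantor}
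u(z)\asymp|d(z)|\asymp\rho(z),\qquad z\in\CC_+ .
\end{equation}
Below, $c$ denotes absolute constants, and $r=\dist(z,E)\ge y$.

Since $\rho(t)\le\rho(z)+|t-z|^{1/2}$, we have $u(z)\le\rho(z)+cy^{1/2}$. Together with $u\le1$, this gives $u\le c\rho$.

For the lower bound put $\alpha=1-\ln2/\ln3$. If $\Lambda$ is an interval and $0<\eta\le1$, the part of $E$ within distance $|\Lambda|$ of $\Lambda$ is covered by $c\eta^{\alpha-1}$ intervals of length $\eta|\Lambda|$. Hence
\[
|\{t\in\Lambda:\dist(t,E)<\eta|\Lambda|\}|\le c\eta^\alpha|\Lambda| .
\]
For $\eta\le1/2$, the set $\{t\in\RR:\dist(t,E)<\eta r\}$ lies in $|t-z|>r/2$. Its part in the annulus $2^{j-1}r<|t-z|\le2^jr$, $j\ge0$, has length at most $c\eta^\alpha2^jr$. The Poisson kernel on that annulus is at most $c4^{-j}/r$. Summing over $j$, we see that the set has harmonic measure at most $c\eta^\alpha$ at $z$. The Poisson integral of $\ln^+(r/\dist(t,E))$ at $z$ is therefore bounded by an absolute constant. Consequently $\ln|d(z)|\ge\ln\rho(z)-c$, and \eqref{cantor} follows.

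Let $m$ be holomorphic in $\CC_+$ with $\im m=u$, and put $m_\pm=m\pm d/2$. Then $u/2\le\im m_\pm\le3/2$, and $u(iy)\to1$ as $y\to\infty$. So $m_\pm$ are Nevanlinna functions with no linear term and with infinite representing measures. Every such function is the Weyl function of a densely defined symmetric operator with indices $\langle1,1\rangle$ (see \cite{DM} or \cite[Section 2]{KM}). For the corresponding operator \eqref{coupling} we have $m_+-m_-=d\ne0$. Its spectrum is therefore real, and \eqref{kk} follows from \eqref{cantor}.

By \eqref{Dc}, the lower right entry of the matrix $W$ in Corollary \ref{weyl} is $2u/|d|^2\ge2/u$. If a $\cC$-symmetry existed, $1/u$ would have a positive harmonic majorant in $\CC_+$. The integrals $\int_0^1u(x+i\eps)^{-1}dx$ would then remain bounded as $\eps\to0$, and Fatou's lemma would give $\int_0^1\rho^{-1}dx<\infty$. But $E$ has $2^{k-1}$ gaps of length $3^{-k}$, and $\sum_k2^{k}3^{-k/2}=\infty$. This is a contradiction.
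\end{proof}

\section{Conclusions}

For finite deficiency indices, the existence of a $\cC$-symmetry is decided by one $n\times n$ matrix function, computed from the Weyl function and the boundary conditions. No assumption is needed on the spectral type, on additional symmetries, or on the commutation of $\cC$ with $\As$. In the setting of \cite{AGK}, the criterion adds two classes to the known family and shows that there are no others. It also gives a similarity criterion for extensions that are not $J$-self-adjoint.

Two questions are left open. The constant in Lemma \ref{key} grows with $n$, so our proof does not cover infinite deficiency indices. Also, Proposition \ref{nm} produces $\cC$ through a weak limit. Closed formulas for $\cC$ in cases (b) and (c) of Theorem \ref{twotwo}, like those of \cite{AGK} in case (a), would be useful in concrete models.

\end{document}
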